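\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\given}{\,|\,}
\newcommand{\dTV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\rma}{\mathrm{a}}
\newcommand{\Exit}{\mathrm{Exit}}
\newcommand{\pbulk}{p_{\mathrm{bulk}}}
\newcommand{\bnd}{\partial^{\mathrm{i}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\title{Weak Spatial Mixing and the percolation of information in every dimension}
\author{Claude}
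\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak mixing stops information from crossing the bulk of a lattice model, but lets it travel along the boundary. In the plane, Ott turned this into an inequality: the influence of one region on another is at most a connection probability in a Bernoulli percolation that is very subcritical away from the boundary. He predicted a higher dimensional version. Two such versions are proved here, in every dimension. For monotone models the inequality holds unchanged, under a polynomial mixing rate, and it comes from a single coupling of all conditionings. For finite range models without monotonicity it holds with a multi-scale notion of connection. The second method also shows that weak mixing is an open condition, that it survives arbitrarily strong one-dimensional defects, and that it implies analyticity of the pressure.
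\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{Mixing beyond the plane}

Let \(\mu\) be the law of a spin field \(\sigma\) on a finite set \(\Lambda\subset\Z^d\). The \emph{influence} of \(\Delta_2\subset\Lambda\) on \(\Delta_1\subset\Lambda\) is
\[
I_\mu(\Delta_1,\Delta_2)=\max_{\xi,\xi'}\dTV\big(\mu(\sigma_{\Delta_1}\in\cdot\given\sigma_{\Delta_2}=\xi),\,\mu(\sigma_{\Delta_1}\in\cdot\given\sigma_{\Delta_2}=\xi')\big).
\]
\emph{Weak mixing} asks that it be small when \(\Delta_1\) is far from \(\Delta_2\cup\Lambda^c\). \emph{Strong mixing} asks that it be small as soon as \(\Delta_1\) is far from \(\Delta_2\). The strong form is stable under perturbations and gives analyticity~\cite{DS}. In dimension two, the weak form implies the strong one on squares. This is due to Martinelli, Olivieri and Schonmann~\cite{MOS} for finite range interactions; FK percolation is treated by Alexander~\cite{Ale04}.

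Ott~\cite[Theorem 1.1]{Ott25} explained the implication by bounding \(I_\mu(\Delta_1,\Delta_2)\) by the probability that \(\Delta_1\) and \(\Delta_2\) are connected in a block percolation. Its parameter is as small as desired in the bulk, and is some \(q<1\) near the boundary. Such a bound makes sense in any dimension, although the boundary may then percolate, and a higher dimensional version is predicted in~\cite{Ott25}. The proof there is planar. It builds a separating circuit and pays a finite energy cost at isolated junctions, for which many positions are available. For a separating surface the junctions are no longer points, and the number of positions no longer makes up for their cost.

In dimension three and higher, consequences of weak mixing have mostly been obtained with the help of monotonicity. These include relaxation of the Glauber dynamic~\cite{MO}, its stability for the Ising model~\cite{CdR}, finitary codings with exponential tails~\cite{HS}, and analyticity for the Ising and FK models~\cite{Ott19,DG}. An extension to general weakly mixing models is suggested in~\cite{Ott19}. Without monotonicity, Yin and Khemani~\cite{YK} recently derived a spectral gap from a mixing assumption along a whole path of interactions leading to a product measure.

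This paper gives two extensions of Ott's theorem to all \(d\ge2\): one for monotone models, and one for arbitrary finite range models.

\subsection{Notation and the percolation model}

Distances are taken in the sup-norm and denoted \(\dist\). The set of points within distance \(r\) of \(A\) is \(\Lambda_r(A)\), and \(\bnd\Lambda=\Lambda\cap\Lambda_1(\Lambda^c)\). A set is \emph{\(r\)-connected} if it is connected by jumps of length at most \(r\), and \(r\)-components are defined accordingly. Paths and connectivity without further mention refer to \(r=1\), that is, to \(*\)-connectivity. Conditioning is always on configurations of positive probability.

For \(\ell\ge1\) and \(i\in\Z^d\), put
\[
\ell'=2\ell+1,\qquad B_i=\Lambda_\ell(\ell'i),\qquad B_i^+=\Lambda_{\ell'}(B_i),\qquad [\Delta]=\{i:\ B_i\cap\Delta\ne\varnothing\}.
\]
Given \(\Delta_2,K\subset\Lambda\) and \(p,q\in(0,1)\), let \(P_{\Lambda;\ell,\bar p}\) be the law of a random set \(\omega\) which contains each \(i\) independently, with probability
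\[
p_i=\begin{cases}
1&\text{if } i\in[\Delta_2],\\
p&\text{if } B_i^+\subset\Lambda\setminus(\Delta_2\cup K),\\
0&\text{if } i\notin[\Lambda],\\
q&\text{otherwise.}
\end{cases}
\]
The sites of \(\Lambda\cap B_i\), \(i\in\omega\), are \emph{open}, and \(\leftrightarrow_*\) stands for connection by a path of open sites. The set \(K\) is a set of defects. It is empty unless specified, and the model is then the one of~\cite{Ott25}.

\subsection{Models and hypotheses}

\subsubsection*{Monotone models}

Each site carries \(m\) \emph{bits}, so that \(\sigma_x\in\{0,1\}^m\). This covers finite totally ordered spins as well as edge variables. Consider a family of probability measures \(\nu_\Lambda^t\), indexed by finite volumes \(\Lambda\) and by a parameter \(t\), such as a boundary condition. The hypotheses bear on every member \(\mu=\nu_\Lambda^t\), with uniform constants.

\begin{itemize}[leftmargin=4em]
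\item[(FKG)] \(\mu(\sigma\vee\tau)\mu(\sigma\wedge\tau)\ge\mu(\sigma)\mu(\tau)\) for all \(\sigma,\tau\).
\end{itemize}
The support of \(\mu\) then has a largest and a smallest element. For \(G\subset\Lambda\), let \(\mu_G^+\) and \(\mu_G^-\) be \(\mu\) conditioned to agree with these elements outside \(G\).

\begin{itemize}[leftmargin=4em]
\item[(Mix)] \(\liminf_{k\to\infty}k^d\delta_k=0\). Here \(\delta_k\) is the supremum of \(\mu_G^+(\sigma_e=1)-\mu_G^-(\sigma_e=1)\) over the family, over boxes \(G=\Lambda_{4k}(u)\subset\Lambda\), and over bits \(e\) located in \(\Lambda_{2k}(u)\).
\end{itemize}
The remaining hypotheses involve events \(\Ma_x\) depending on the spins in \(\Lambda_1(x)\cap\Lambda\), and spin values \(\rma_x\), for \(x\in\Lambda\). Both may depend on \(\Lambda\) and \(t\).

\begin{itemize}[leftmargin=4em]
\item[(Mar1)] Let \(\Gamma\subset\Lambda\) and \(D=\Lambda_1(\Gamma)\cap\Lambda\). Given a value of \(\sigma_D\) that realises \(\Ma_x\) for all \(x\in\Gamma\), the restrictions of \(\sigma\) to the components of \(\Lambda\setminus D\) are independent.
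\item[(Mar2)] If \(\Lambda_2(x)\subset\Lambda\), then \(\mu(\Ma_x\given\sigma_{\Lambda\setminus\Lambda_1(x)})\ge\pbulk\).
\item[(Mar3)] \(\mu(\sigma_x=\rma_x\given\sigma_{\Lambda\setminus\{x\}})\ge\theta>0\). Each \(\Ma_x\) is non-empty, and is preserved when any spin \(\sigma_y\) is replaced by \(\rma_y\).
\end{itemize}

\begin{remark}
The mixing hypothesis of~\cite{Ott25} makes \(\delta_k\) exponentially small, so (Mix) asks for less. (Mar1)--(Mar3) are the Markov-type hypotheses of~\cite{Ott25}, written for the blocked model, except that \(\Gamma\) is not required to be connected. This change is needed to treat all volumes. Indeed, no connected set cuts a cycle of width one, so a mixture of two product measures would otherwise be allowed on such a cycle.
\end{remark}

\subsubsection*{Finite range models}

Let \(S\) be a finite set, \(R\ge1\), and let \(\nu\) be a probability measure on \(S^{\Z^d}\). Neither translation invariance nor full support is assumed.

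\begin{itemize}[leftmargin=4em]
\item[(Ref1)] For finite \(V\), the law of \(\sigma_V\) given \(\sigma_{V^c}\) depends only on the spins in \(\Lambda_R(V)\setminus V\).
\item[(Ref2)] \emph{Weak mixing.} There are \(C_*,c_*>0\) such that for all finite \(A\subset V\) and all configurations \(\eta,\eta'\) on \(\Lambda_R(V)\setminus V\),
\[
\dTV\big(\nu(\sigma_A\in\cdot\given\eta),\nu(\sigma_A\in\cdot\given\eta')\big)\le C_*|A|e^{-c_*\dist(A,V^c)}.
\]
\end{itemize}
The form of weak mixing used in~\cite{MOS,Ott25}, with \(\sum_{x\in A}\sum_{y\notin V}e^{-c|x-y|}\) on the right, implies (Ref2).

\begin{definition}
Let \(0<\varepsilon\le M\) and \(K\subset\Lambda\). An \emph{\((\varepsilon,M,K)\)-modification of \(\nu\) in \(\Lambda\)} is the marginal on \(\Lambda\) of a probability measure proportional to \(\exp(\sum_{x\in\Lambda}\chi_x)\,\nu\). Here \(\chi_x\) is a real function of the spins in \(\Lambda_R(x)\), with \(|\chi_x|\le M\) for \(x\in K\cup\bnd\Lambda\) and \(|\chi_x|\le\varepsilon\) for all other \(x\).
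\end{definition}

Finite volume Gibbs measures with arbitrary boundary conditions are of this form, and so are their perturbations; see Section~\ref{sec:examples}.

\subsection{Main results}

\begin{theorem}\label{thm:mono}
Let \(d\ge2\). There is \(p_0=p_0(d)<1\) with the following property. Assume (FKG), (Mix) and (Mar1)--(Mar3) with \(\pbulk\ge p_0\). For every \(p\in(0,1)\) there are \(\ell\ge1\) and \(q<1\) such that, for all \(\mu=\nu_\Lambda^t\) and \(\Delta_1,\Delta_2\subset\Lambda\),
\begin{equation}\label{eq:main}
I_\mu(\Delta_1,\Delta_2)\le P_{\Lambda;\ell,\bar p}(\Delta_2\leftrightarrow_*\Delta_1).
\end{equation}
More precisely, one can couple \(\omega\sim P_{\Lambda;\ell,\bar p}\) and all the fields \(\sigma^\xi\sim\mu(\cdot\given\sigma_{\Delta_2}=\xi)\) so that \(x\leftrightarrow_*\Delta_2\) whenever two of the fields differ at \(x\).
\end{theorem}

Inequality~\eqref{eq:main} is exactly the conclusion of~\cite[Theorem 1.1]{Ott25}. In the absence of monotonicity the percolation model stays the same, but the connection event is enlarged.

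\begin{definition}\label{def:clusters}
Fix \(b\ge2\). Give each \(i\in\Z^d\) an independent integer \emph{reach} \(\rho_i\), with \(P(\rho_i>r)=p^r\) for \(r=0,1,2,\dots\) Starting from a finite set \(\omega_0\subset\Z^d\), define \(\omega_1\supset\omega_2\supset\cdots\) as follows. The \emph{clusters of level \(n\)} are the \(2^n\)-components of \(\omega_n\). Such a cluster \(A\) is \emph{kept} if
\[
|A|>b^{2^n}\qquad\text{or}\qquad\max_{i\in A}\rho_i>2^n,
\]
and \(\omega_{n+1}\) is the union of the kept clusters. Write \(\Delta_2\Leftrightarrow\Delta_1\) if, for \(\omega_0=\omega\cup[\Delta_1]\), a cluster of some level meets both \([\Delta_1]\) and \([\Delta_2]\).
\end{definition}

Level \(0\) is ordinary connectivity of blocks. A jump of length \(g\ge2\) can only join two clusters each of which has more than \(b^{g/2}\) blocks or contains a reach above \(g/2\). The sets \(\omega_n\) are increasing functions of \(\omega_0\) and of the reaches.

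\begin{theorem}\label{thm:general}
Let \(d\ge2\) and assume (Ref1), (Ref2). For every \(p\in(0,1)\) and \(b\ge2\) there are \(\ell\ge1\), \(\varepsilon>0\) and, for each \(M\ge\varepsilon\), some \(q<1\) such that the following holds. For every finite \(\Lambda\), all \(K,\Delta_1,\Delta_2\subset\Lambda\) and every \((\varepsilon,M,K)\)-modification \(\mu\) of \(\nu\) in \(\Lambda\),
\[
I_\mu(\Delta_1,\Delta_2)\le P_{\Lambda;\ell,\bar p}(\Delta_2\Leftrightarrow\Delta_1).
\]
\end{theorem}

These theorems do not settle the prediction of~\cite{Ott25} in its widest reading. For \(d\ge3\), it is not proved here that \(\Leftrightarrow\) can be replaced by \(\leftrightarrow_*\) in Theorem~\ref{thm:general}, nor that mixing for boxes alone suffices there. Models that are neither monotone nor of finite range are not covered.

\subsection{Stability of weak mixing}

The enlarged event is still sharp enough to give exponential decay.

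\begin{theorem}\label{thm:thin}
Assume (Ref1), (Ref2). There is \(\varepsilon>0\) such that for every \(M\ge\varepsilon\) there are \(\kappa>0\) and \(n_0\), and for every \(n\ge n_0\) there are \(C,c>0\), with the following property. Let \(\mu\) be an \((\varepsilon,M,K)\)-modification of \(\nu\) in \(\Lambda\), and let \(\Delta_1,\Delta_2\subset\Lambda\). If \(Y=(K\cup\bnd\Lambda)\setminus\Delta_2\) satisfies
\begin{equation}\label{eq:thin}
\max_x|Y\cap\Lambda_n(x)|\le\kappa\,\frac{n\log n}{\log\log n},
\end{equation}
then \(I_\mu(\Delta_1,\Delta_2)\le C\min(|\Delta_1|,|\Delta_2|)\,e^{-c\,\dist(\Delta_1,\Delta_2)}\).
\end{theorem}

Condition~\eqref{eq:thin} concerns a single scale. Its order is optimal up to the factor \(\log\log n\); see Remark~\ref{rem:sharp}. The proof of Theorem~\ref{thm:general} also applies to complex perturbations.

\begin{theorem}\label{thm:analytic}
Assume (Ref1), (Ref2). There is \(\varepsilon>0\) such that, for every finite \(\Lambda\) and all complex functions \(\chi_x\) of the spins in \(\Lambda_R(x)\) with \(|\chi_x|\le\varepsilon\), the number \(Z=\nu\big(\exp\sum_{x\in\Lambda}\chi_x\big)\) is non-zero. The branch of \(\log Z\) that vanishes at \(\chi=0\) satisfies \(|\log Z|\le|\Lambda|\).
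\end{theorem}

In particular, in every dimension, the weakly mixing interactions of a given range form an open set, and in the translation invariant case the pressure is analytic on this set (Corollary~\ref{cor:gibbs}).

\section{Proof of Theorem~\ref{thm:mono}}

\subsection{Mechanism of the proof}

As in disagreement percolation~\cite{vdBM}, the fields \(\sigma^\xi\) are revealed outwards from \(\Delta_2\) until a decoupling surface of agreement is found. Weak mixing says nothing about the next block given the past, because the past touches this block. So no conditional probability will be estimated.

Instead, each box carries its own maximal and minimal fields. These are driven by the same randomness as the \(\sigma^\xi\), and they trap them. The conditional expectation of their discrepancy is a martingale that starts small, whatever the order of exploration. Splitting these martingales into factors that never move simultaneously yields domination by a product measure.

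\subsection{Simultaneous sampling}

Fix \(k\ge2\), to be chosen later, and put \(\ell=7k\) and \(\Lambda^\circ=\Lambda\setminus\Delta_2\). A site \(x\in\Lambda^\circ\) is \emph{deep} if \(\Lambda_{8k}(x)\subset\Lambda^\circ\), and \emph{shallow} otherwise. A \emph{centre} is a point \(u\in k\Z^d\) such that \(G_u=\Lambda_{4k}(u)\) is contained in \(\Lambda^\circ\). Put \(T_u=\Lambda_{2k}(u)\).

The fields to be sampled are the \(\sigma^\xi\) and, for each centre \(u\), two fields \(\sigma^{u,\pm}\) on \(G_u\) with laws \(\mu^\pm_{G_u}\). Attach independent uniform variables \(U_e\in[0,1]\) to the bits. The sites of \(\Delta_2\) count as revealed from the start. To \emph{reveal} another site, go through its bits in a fixed order. In each field defined there, set bit \(e\) to \(1\) if and only if \(U_e\) is at most the conditional probability of \(1\) given the bits of that field sampled so far. This is the sequential sampling used, for instance, in~\cite{DRT}. Each field has the right law as long as the next site is chosen as a function of the past.

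By (FKG) and the Holley inequality (which needs no positivity, see~\cite{AD}), \(\mu(\cdot\given\sigma_F=\eta)\) is stochastically increasing in \(\eta\) for every set of bits \(F\). Averaging over the unrevealed bits outside \(G_u\), one gets by induction
\begin{equation}\label{eq:sandwich}
\sigma^{u,-}\le\sigma^\xi\le\sigma^{u,+}\qquad\text{on the sampled bits of }G_u.
\end{equation}

Call a shallow site \(y\) \emph{lucky} if \(U_e\le\theta\) for its bits that equal \(1\) in \(\rma_y\), and \(U_e>1-\theta\) for its other bits. This has probability \(\theta^m\). By (Mar3), all fields equal \(\rma_y\) at a revealed lucky site.

Let \(E_u\) be the event that there is a self-avoiding path of \(k\) sites \(x\), with \(\Lambda_1(x)\subset T_u\), at all of which \(\Ma_x\) fails. Such a path contains at least \(k/5^d\) sites with disjoint neighbourhoods \(\Lambda_1(x)\). With \(p_0=1-(2\cdot3^d)^{-5^d}\), (Mar2) therefore gives
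\begin{equation}\label{eq:Eu}
\mu^+_{G_u}(E_u)\le(4k+1)^d\,3^{dk}(1-p_0)^{k/5^d}=(4k+1)^d\,2^{-k}.
\end{equation}
Once the deep sites of \(T_u\) are revealed, let \(\hat\sigma^u\) be equal to \(\sigma^{u,+}\) on them and to \(\rma\) on the shallow sites of \(T_u\). Call \(u\) \emph{bad} if \(\hat\sigma^u\in E_u\), or if \(\sigma^{u,+}\) and \(\sigma^{u,-}\) differ at a deep site of \(T_u\).

\subsection{The exploration}

A site \(x\) \emph{blocks} if all the \(\sigma^\xi\) agree on \(\Lambda_1(x)\cap\Lambda\) and realise \(\Ma_x\). Start with \(\calC=\Delta_2\). As long as some untested \(x\in\Lambda\setminus\calC\) is adjacent to \(\calC\), take the first one and \emph{test} it:
\begin{enumerate}
\item For each untreated centre \(u\) with \(G_u\cap\Lambda_1(x)\ne\varnothing\), reveal the remaining deep sites of \(T_u\) and declare \(u\) \emph{treated}. If \(u\) is bad, add \(G_u\cup\{x\}\) to \(\calC\).
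\item Reveal the remaining sites of \(\Lambda_1(x)\cap\Lambda\).
\item If \(x\) does not block, add it to \(\calC\).
\end{enumerate}
From now on \(\calC\) denotes the final set. Each of its sites is connected to \(\Delta_2\) inside \(\calC\). After the exploration, reveal the rest of \(\Lambda\setminus\calC\), and then the rest of \(\calC\).

\begin{claim}\label{cl:agree}
All the \(\sigma^\xi\) agree outside \(\calC\).
\end{claim}
\begin{proof}
Every site of \(\Gamma=(\Lambda_1(\calC)\cap\Lambda)\setminus\calC\) has been tested and blocks. Suppose the exploration reveals a disagreement at \(z\). If this happens in step 1, then the centre being treated is bad by~\eqref{eq:sandwich}, so \(z\in\calC\). If it happens in step 2, then the tested site joins \(\calC\), so \(z\in\calC\cup\Gamma\). As \(z\) does not block, \(z\in\calC\).

Hence, when the exploration ends, the fields agree on all revealed sites outside \(\calC\). They also agree on \(D=\Lambda_1(\Gamma)\cap\Lambda\), where they realise \(\Ma_x\) for all \(x\in\Gamma\). The set \(\calC\setminus D\) is a union of components of \(\Lambda\setminus D\). By (Mar1), the conditional law of the unrevealed spins outside \(\calC\) does not depend on \(\xi\). These spins are therefore sampled identically.
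\end{proof}

A \emph{witness} is a treated bad centre, or an unlucky shallow site revealed during the exploration.

\begin{claim}\label{cl:witness}
Every site where two of the \(\sigma^\xi\) differ is joined to \(\Delta_2\) by a path in \(\Lambda\) whose sites lie in \(\Delta_2\) or within distance \(6k+1\) of a witness.
\end{claim}
\begin{proof}
The main point is that every \(x\in\calC\) with \(\dist(x,\Delta_2)\ge2\) is within distance \(6k\) of a witness. Suppose not. Sites added in step 1 are within \(4k+1\) of a bad centre. So every site of \((\calC\setminus\Delta_2)\cap\Lambda_k(x)\) was tested and does not block.

If \(\Lambda_1(x)\) has no deep site, then all sites of \(\Lambda_1(x)\cap\Lambda\) are shallow and lucky. By (Mar3), \(x\) blocks, a contradiction.

Otherwise \(\Lambda_{8k-1}(x)\subset\Lambda^\circ\). Let \(u\) be a point of \(k\Z^d\) nearest to \(x\). It is a centre, it has been treated, and it is not bad. Consider the first \(k\) sites \(x'\) of a self-avoiding path in \(\calC\) from \(x\) to \(\Delta_2\). Each \(\Lambda_1(x')\) is revealed and contained in \(T_u\). On it all the \(\sigma^\xi\) equal \(\hat\sigma^u\): at deep sites by~\eqref{eq:sandwich}, and at shallow sites because these are lucky. Since \(x'\) does not block, \(\hat\sigma^u\notin\Ma_{x'}\). Thus \(\hat\sigma^u\in E_u\), again a contradiction.

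Now let \(z\notin\Delta_2\) be a site of disagreement. By Claim~\ref{cl:agree}, \(z\in\calC\). If \(\dist(z,\Delta_2)\ge2\), follow a path in \(\calC\) from \(z\) to the first site adjacent to \(\Delta_2\), and then step into \(\Delta_2\). If \(\dist(z,\Delta_2)=1\), then either \(z\) was added in step 1, or it was tested and is unlucky. In both cases it is close enough to a witness.
\end{proof}

\subsection{From martingales to independent variables}

\begin{lemma}\label{lem:dom}
Let \((W_j)_{j\in J}\) be finitely many non-negative martingales, for one filtration and a finite time horizon, with \(W_j(0)\le\alpha_j\le1\). Suppose that at each step at most one of them moves, and that its index is predictable. Then the set of \(j\) whose final value is at least \(1\) is stochastically dominated by the product Bernoulli measure with parameters \(\alpha_j\).
\end{lemma}
\begin{proof}
Let \(F\) be an increasing function of a subset of \(J\). Let \(\bar F(w)\) be its mean under the product measure with parameters \(w\in[0,1]^J\). This function is affine and non-decreasing in each coordinate. Each \(W_j\wedge1\) is a supermartingale and only one coordinate moves at a time, so \(\bar F(W\wedge1)\) is a supermartingale. It starts at or below \(\bar F(\alpha)\), and ends at or above \(F(\{j:W_j\ge1\})\).
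\end{proof}

Let time \(s\) count the sampled bits, and freeze it at the end of the exploration. Let \(\mu_s^{u,\pm}\) be \(\mu^\pm_{G_u}\) conditioned on the bits of \(\sigma^{u,\pm}\) sampled by time \(s\). Define
\[
M_u(s)=\mu_s^{u,+}(E_u)+\sum_{e\text{ in }T_u}\big(\mu_s^{u,+}(\sigma_e=1)-\mu_s^{u,-}(\sigma_e=1)\big),
\]
stopped when \(u\) is declared treated. This is a martingale, and all its terms are non-negative by monotonicity. It has three further properties.
\begin{itemize}
\item By~\eqref{eq:Eu}, \(M_u(0)\le\epsilon_k:=(4k+1)^d(m\delta_k+2^{-k})\).
\item If \(u\) is treated and bad, the final value is at least \(1\). Indeed, a discrepancy at a bit contributes \(1\). If \(\hat\sigma^u\in E_u\), then by (Mar3) every configuration that agrees with \(\sigma^{u,+}\) on the deep sites of \(T_u\) is in \(E_u\), so the first term is \(1\).
\item It moves only when a deep site of \(G_u\) is being revealed. Indeed, step 1 treats \(u\) before any shallow site of \(G_u\) is revealed.
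\end{itemize}

The box \(G_u\) meets at most \(2^d\) blocks \(B_j\). For each of them, let \(M_{u,j}\) be the running product of the ratios \(M_u(s+1)/M_u(s)\) over the steps that sample a bit of a deep site of \(B_j\), with \(0/0=1\). These are non-negative martingales started from \(1\), and \(M_u=M_u(0)\prod_jM_{u,j}\). So if \(u\) is a witness, some \(M_{u,j}\) ends at or above \(\epsilon_k^{-2^{-d}}\). Put
\[
W_j=\epsilon_k^{2^{-d}}\sum_{u:\,G_u\cap B_j\ne\varnothing}M_{u,j},\qquad\text{so that}\qquad W_j(0)\le\alpha:=23^d\epsilon_k^{2^{-d}}.
\]
For a shallow site \(y\), let \(W'_y(s)\) be the conditional probability that \(y\) is unlucky given the uniform variables used by time \(s\). Then \(W'_y(0)=1-\theta^m\).

A bit of a deep site of \(B_j\) moves only \(W_j\), and a bit of a shallow site \(y\) moves only \(W'_y\). So Lemma~\ref{lem:dom} applies to the joint family as soon as \(\alpha\le1\).

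\subsection{End of the proof}

By (Mix), one can choose \(k\) so that \(3^d\alpha^{3^{-d}}\le p\). Let \(\tilde\omega\) consist of \([\Delta_2]\) and of those \(i\in[\Lambda]\) for which, at the final time,
\begin{itemize}
\item \(W_j\ge1\) for some \(j\) with \(\dist(i,j)\le1\), or
\item \(W'_y\ge1\) for some shallow \(y\) with \(\dist(y,B_i)\le6k+1\).
\end{itemize}
Since \(\ell'=14k+1\), every site of \(\Lambda\) within \(6k+1\) of a witness lies in a block of \(\tilde\omega\). By Claim~\ref{cl:witness} and Strassen's theorem, it remains to show that \(\tilde\omega\) is dominated by \(P_{\Lambda;\ell,\bar p}\).

By Lemma~\ref{lem:dom}, the indicators of \(\{W_j\ge1\}\) and \(\{W'_y\ge1\}\) may be replaced by independent Bernoulli variables with parameters \(\alpha\) and \(1-\theta^m\). Each of them affects only \(3^d\) neighbouring blocks. Write it as a product of \(3^d\) i.i.d.\ Bernoulli factors, and hand one factor to each block that it affects. A block outside \([\Delta_2]\) can be in \(\tilde\omega\) only if one of the factors it holds equals \(1\). These events are independent for different blocks.

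If \(B_i^+\subset\Lambda^\circ\), all sites within \(6k+1\) of \(B_i\) are deep. The event then has probability at most \(3^d\alpha^{3^{-d}}\le p\). For any block, its probability is at most
\[
q=1-(1-p)\big(1-(1-\theta^m)^{3^{-d}}\big)^{(3\ell')^d}<1.
\]
This proves Theorem~\ref{thm:mono}.\qed

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{Mechanism of the proof}

No spin is revealed in this proof, since a revealed surface may itself conduct information. Instead, \(\mu\) is written as a mixture of measures, in each of which \(\nu\) is tilted only on a random set of blocks. An isolated tilt can be replaced by its conditional expectation given the outside of a neighbourhood. By weak mixing the result is almost constant. So with high probability the tilt disappears \emph{exactly}, and otherwise its support grows. The space that has been freed carries the measure \(\nu\) again, and weak mixing can be used there at the next scale.

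Cleaning sparse defects scale by scale is a classical strategy~\cite{FI,Gacs,BCO}. The point here is that weak mixing alone suffices to run it, and that it loses nothing on the exponential form of the decay. Two conditionings are compared through the exchange symmetry of two independent copies, an idea of van den Berg~\cite{vdB}.

\subsection{Scales}

Put \(w=\lfloor\ell'/8\rfloor\). For a set \(A\) of indices, let \(A^{[n]}=\Lambda_{2^nw}\big(\bigcup_{i\in A}B_i\big)\). Blocks whose indices are at distance more than \(2^n\) are at distance more than \(2^n\ell'\). Hence
\begin{equation}\label{eq:disjoint}
\dist(A,A')>2^n\quad\Longrightarrow\quad A^{[n+1]}\cap A'^{[n+1]}=\varnothing.
\end{equation}

\begin{lemma}\label{lem:scales}
Let \(\tau_n=2^{-n-4}p^{2^n}\). If \(\ell\) is large enough, then \(w\ge5R\) and the following holds for all \(n\ge0\) and all \(A\) with \(|A|\le b^{2^n}\). There is \(V\supset A^{[n]}\) with \(\Lambda_R(V)=A^{[n+1]}\) such that, for all configurations \(a\) on \(A^{[n]}\) and \(\eta\) on \(\Lambda_R(V)\setminus V\),
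\[
(1-\tau_n)^2\nu(a)\le\nu(a\given\eta)\le(1-\tau_n)^{-2}\nu(a).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:ratio} to \(A^{[n]}\) with \(s=2^nw-R\). The error \(\tau\) there is at most
\[
C_*b^{2^n}(2^{n+1}\ell')^d\,e^{-c_*(2^nw-R)/4}.
\]
For large \(\ell\), this is at most \(\tau_n\) for all \(n\).
\end{proof}

Fix such an \(\ell\). Define \(\varepsilon\) and \(q\) by \(e^{-4\varepsilon\ell'^d}=1-p\) and \(e^{-4M\ell'^d}=1-q\).

\subsection{The erasure process}

Fix \(\xi,\xi'\). Let \(\pi\) be the product of the two conditional laws of \(\sigma_{\Delta_1}\). It is a law on \(z\in(S\times S)^{\Delta_1}\), and the goal is to compare its two marginals. Write \(z_A\) for the restriction of \(z\) to the blocks of \(A\).

A \emph{state} is a family of disjoint sets \(A\subset[\Lambda]\), each carrying a function \(g_A(\sigma,\sigma',z_A)\ge0\). Its \emph{law} is the probability measure proportional to
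\[
z\mapsto(\nu\otimes\nu)\Big(\prod_Ag_A(\cdot,\cdot,z_A)\Big).
\]
If one of the functions is written as a sum of two non-negative terms, this law becomes a mixture of the laws of two states. To \emph{split} the function is to choose one of these states at random, according to the mixture weights. Splitting preserves the expectation of the law. Call \(g_A\) \emph{symmetric} if it is invariant when \(\sigma\) is exchanged with \(\sigma'\) and, simultaneously, the two components of \(z_A\) are exchanged.

\medskip\noindent\textbf{Initial state.}
For \(i\in[\Lambda]\), let \(g_i\) be the product of \(\exp\sum_{x\in B_i\cap\Lambda}(\chi_x(\sigma)+\chi_x(\sigma'))\) and of the indicator that
\[
(\sigma,\sigma')=(\xi,\xi')\text{ on }B_i\cap\Delta_2\qquad\text{and}\qquad(\sigma,\sigma')=z\text{ on }B_i\cap\Delta_1.
\]
The law of this state is \(\pi\). For each \(i\notin[\Delta_1]\cup[\Delta_2]\), split \(g_i\) as \(\min g_i+(g_i-\min g_i)\), and discard \(i\) if the constant is chosen. Call the remaining indices \emph{active}.

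These choices can be generated by first drawing \((\sigma,\sigma')\) from the tilted measure, and then discarding each \(i\) independently with probability \(\min g_i/g_i(\sigma,\sigma')\). This probability is at least \(1-p_i\). So the active set is stochastically dominated by \(\omega\cup[\Delta_1]\).

\medskip\noindent\textbf{Stage \(n\ge0\).}
At the start of the stage, the function of each active set \(A\) depends only on the spins in \(A^{[n]}\). This holds for \(n=0\) because \(w\ge R\). Merge the active sets into the \(2^n\)-components of their union, multiplying the functions. Components with more than \(b^{2^n}\) elements stay active and unchanged. Treat the other components one after the other, as follows.

Let \(A\) be such a component, and let \(V\) be given by Lemma~\ref{lem:scales}. By~\eqref{eq:disjoint}, no other function of the state depends on the spins in \(V\). So the law does not change if \(g_A\) is replaced by its conditional expectation \(h_A\) given both copies outside \(V\). By (Ref1), \(h_A\) depends only on the spins in \(A^{[n+1]}\). Put \(\gamma_A(z_A)=(\nu\otimes\nu)(g_A(\cdot,\cdot,z_A))\). Lemma~\ref{lem:scales} gives
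\[
(1-\tau_n)^4\gamma_A\le h_A\le(1-\tau_n)^{-4}\gamma_A.
\]
Split \(h_A\) into \((1-\tau_n)^4\gamma_A\) and the remainder. If the first term is chosen, \(A\) is \emph{retired}: it stays in the state, but is no longer active, and its function no longer depends on the spins. Otherwise \(A\) \emph{fails} and stays active.

The first term is pointwise at least \((1-\tau_n)^8h_A\). So, whatever the rest of the state, \(A\) fails with probability at most \(8\tau_n\).

\subsection{End of the proof}

Take independent uniform variables \(U_{i,n}\), independent of the initial active set. Let \(A\) fail at stage \(n\) when \(U_{i,n}\) is below its failure probability, where \(i\) is the first element of \(A\). Let \(\rho'_i\) be the maximum of \(1\) and of the numbers \(2^n+1\) for which \(U_{i,n}<8\tau_n\). These variables are independent, and for \(r\ge1\),
\[
P(\rho_i'>r)\le\sum_{n:\,2^n\ge r}2^{-n-1}p^{2^n}\le p^r.
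\]
One may therefore assume that \(\rho'_i\le\rho_i\) for all \(i\), and that the initial active set is contained in \(\omega_0=\omega\cup[\Delta_1]\).

A component that stays active after stage \(n\) has more than \(b^{2^n}\) elements or contains a reach above \(2^n\). By induction, every component at stage \(n\) is contained in a cluster of level \(n\).

For large \(n\) there is at most one component, and it is retired with probability at least \(1/2\). So the process ends almost surely. The final law \(\pi_\infty\) is proportional to \(\prod_A\gamma_A(z_A)\), the product being over retired sets, and \(E[\pi_\infty]=\pi\).

All the operations preserve symmetry, so \(\gamma_A\) is symmetric whenever \(A\cap[\Delta_2]=\varnothing\). Also, \(\gamma_A\) is a constant whenever \(A\cap[\Delta_1]=\varnothing\). Outside the event \(\{\Delta_2\Leftrightarrow\Delta_1\}\), every retired set is of one of these two kinds, so the two marginals of \(\pi_\infty\) coincide. The two marginals of \(\pi\) are thus within total variation distance \(P_{\Lambda;\ell,\bar p}(\Delta_2\Leftrightarrow\Delta_1)\).\qed

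\section{Application I: Thin defects}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Apply Theorem~\ref{thm:general} with \(b=2\) and with \(p\) equal to the constant \(p_1\) of Appendix~\ref{app:perco}. This fixes \(\ell\) and \(\varepsilon\), and then \(q\) in terms of \(M\). Put
\[
D_1=[\Delta_1],\qquad D_2=\Lambda_1([\Delta_2]),\qquad\bar K=\Lambda_1([Y]).
\]
If \(B_i^+\) meets both \(\Lambda\) and \(\Lambda^c\), it meets \(\bnd\Lambda\). So \(p_i\le p\) outside \(\bar K\cup D_2\). Let \(L\) be the largest power of \(2\) with \(4L\ell'\le n\). By~\eqref{eq:thin},
\[
\max_y|\bar K\cap\Lambda_{2L}(y)|\le3^d\kappa\,\frac{n\log n}{\log\log n}.
\]
As \(n<8L\ell'\), Lemma~\ref{lem:thinperco} applies to \(\zeta=\omega\setminus D_2\) if \(\kappa\) is small and \(n_0\) is large. It provides the hypothesis of Lemma~\ref{lem:erase} for \(D=D_1\cup D_2\). Using that lemma for whichever of \(D_1,D_2\) is smaller,
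\[
P_{\Lambda;\ell,\bar p}(\Delta_2\Leftrightarrow\Delta_1)\le C\min(|D_1|,|D_2|)\,e^{-c\,\dist(D_1,D_2)}.
\]
Finally, \(|D_j|\le3^d|\Delta_j|\) and \(\dist(D_1,D_2)\ge\dist(\Delta_1,\Delta_2)/\ell'-2\).
\end{proof}

\begin{remark}\label{rem:sharp}
The right side of~\eqref{eq:thin} cannot be replaced by \(Cn\log n\) with \(C\) a large absolute constant. Let \(\nu\) be uniform on \(\{\pm1\}^{\Z^d}\). In a coordinate plane, let \(K\) be a square grid of mesh \(n\) whose lines have width \(\lceil\log n\rceil\). Put a large fixed ferromagnetic coupling on the edges of \(K\). The associated FK percolation dominates a Bernoulli percolation of parameter close to \(1\). By the Peierls argument, each strip between two junctions is crossed lengthwise with probability \(1-o(1)\). For large \(n\) these crossings percolate, so the modified model has long range order.
\end{remark}

\section{Application II: Analyticity}

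The following form of the Koteck\'y--Preiss theorem~\cite{KP} will be used. Consider finitely many polymers \(\gamma\), with complex weights \(\mathsf w(\gamma)\), numbers \(a(\gamma)\ge0\), and a reflexive symmetric incompatibility relation \(\not\sim\). Suppose that \(\sum_{\gamma'\not\sim\gamma}|\mathsf w(\gamma')|e^{a(\gamma')}\le a(\gamma)\) for all \(\gamma\). Then the polymer partition function is non-zero, and its logarithm is bounded in modulus by \(\sum_\gamma|\mathsf w(\gamma)|e^{a(\gamma)}\).

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Take \(b=2\), \(p\) small in terms of \(d\), and \(\ell\) as in Lemma~\ref{lem:scales}. Choose \(\varepsilon\) so that \(g_i=\exp(\sum_{x\in B_i\cap\Lambda}\chi_x)-1\) satisfies \(\|g_i\|_\infty\le p^2\). Then
\[
Z=\sum_{\omega\subset[\Lambda]}\nu\Big(\prod_{i\in\omega}g_i\Big).
\]

\medskip\noindent\textbf{Polymer representation.}
Run the stages of Section~\ref{sec:general} on each term, with a single copy of the field and with sums in place of random choices. At stage \(n\), for a component with \(|A|\le2^{2^n}\), write the conditional expectation of \(g_A\) as \(\nu(g_A)\) plus a remainder. In the first term \(A\) is retired, and in the second it stays active. By Lemma~\ref{lem:scales}, the remainder has norm at most \(p^{2^n}\|g_A\|_\infty\).

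A \emph{polymer} is a pair \((A,n)\) with \(A\subset[\Lambda]\) non-empty and \(2^n\)-connected, and \(|A|\le2^{2^n}\). Suppose \(A\) is retired at stage \(n\). At each stage \(j<n\), the \(2^j\)-components of \(A\) were components of the active set, and they stayed active. So the factor \(\nu(g_A)\) depends only on \((A,n)\). Call it \(\mathsf w(A,n)\).

Say that \((A,n)\) and \((A',n')\) are compatible if \(\dist(A,A')>2^{\min(n,n')}\). The retirements of any term are pairwise compatible. Conversely, each compatible family is the list of retirements of exactly one term: the one whose active set at stage \(j\) is the union of the polymers with \(n\ge j\).

Let \(Z_N\) be the partition function of the polymers with \(n\le N\). Then \(Z-Z_N\) is the sum of the terms still active after stage \(N\). At every large stage \(n\), such a term has a single component, and its norm is multiplied by at most \(p^{2^n}\). So \(Z_N\to Z\), uniformly in \(\chi\).

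\medskip\noindent\textbf{Convergence.}
Let \(N_j\) be the number of \(2^j\)-components of \(A\), and put
\[
T(A,n)=|A|+\sum_{j<n}2^{j+1}N_j.
\]
Joining the components level by level shows that \(A\) lies in a connected set of at most \(T=T(A,n)\) points. Moreover \(2^n\le T\). So at most \(C_d^T\) polymers with a given value of \(T\) contain a given index.

At most \(|A|2^{-2^j}\) of the \(2^j\)-components have more than \(2^{2^j}\) elements, and \(\sum_j2^{j+1}2^{-2^j}<3\). Each of the other \(2^j\)-components contributes a factor \(p^{2^j}\). Hence
\[
|\mathsf w(A,n)|\le p^{2|A|}\,p^{(T-4|A|)/2}=p^{T/2}.
\]
A polymer \((A',n')\) incompatible with \((A,n)\) has a point within distance \(2^{n'}\le T(A',n')\) of \(A\). So, for small \(p\),
\[
\sum_{(A',n')\not\sim(A,n)}|\mathsf w(A',n')|e^{|A'|}\le|A|\sum_{T\ge1}(2T+1)^d\big(eC_d\sqrt p\big)^T\le|A|.
\]
The same estimate bounds the sum over all polymers by \(|[\Lambda]|\le|\Lambda|\). Thus \(Z_N\ne0\) and \(|\log Z_N|\le|\Lambda|\) for all \(N\). Let \(N\to\infty\).
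\end{proof}

\section{Application III: Gibbsian specifications}\label{sec:examples}

\subsection*{Bounded finite range interactions}

An \emph{interaction} of range \(R_0\) is a uniformly bounded family \(\phi=(\phi_y)_{y\in\Z^d}\), where \(\phi_y\) is a real function of the spins in \(\Lambda_{R_0}(y)\). Its Gibbs weights are \(\exp\sum_y\phi_y\). Call \(\phi\) \emph{weakly mixing} if its specification satisfies the bound in (Ref2). The unique Gibbs measure \(\nu\) then satisfies (Ref1) and (Ref2) with \(R=2R_0\).

Let \(\psi\) be another interaction of range \(R_0\). The Gibbs measure of \(\phi+\psi\) in \(\Lambda\) with boundary condition \(\eta\) is a modification of \(\nu\). To see this, put \(\psi_y\) into \(\chi_y\) when \(\Lambda_{R_0}(y)\subset\Lambda\). When \(\Lambda_{R_0}(y)\) meets both \(\Lambda\) and \(\Lambda^c\), add
\[
(\phi_y+\psi_y)(\sigma_\Lambda\eta_{\Lambda^c})-\phi_y(\sigma)
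\]
to \(\chi_x\), for one site \(x\in\bnd\Lambda\cap\Lambda_{R_0}(y)\). Under the tilted measure, the law of \(\sigma_\Lambda\) given \(\sigma_{\Lambda^c}\) is then the required one.

\begin{corollary}\label{cor:gibbs}
Let \(d\ge2\), and let \(\phi\) be a weakly mixing interaction of range \(R_0\). There is \(\varepsilon>0\) such that the following hold.
\begin{enumerate}
\item If \(\psi\) has range \(R_0\) and \(\sup_y\|\psi_y\|_\infty\le\varepsilon\), then \(\phi+\psi\) is weakly mixing.
\item The same holds if \(\psi\) is bounded and \(\|\psi_y\|_\infty\le\varepsilon\) only outside a set \(K\) with \(\sup_x|K\cap\Lambda_n(x)|=o(n\log n/\log\log n)\), such as a finite union of lines.
\item If \(\phi,\psi^1,\dots,\psi^k\) are translation invariant and of finite range, the pressure of \(\phi+\sum_jz_j\psi^j\) is analytic near \(z=0\).
\end{enumerate}
\end{corollary}
\begin{proof}
For the first two points, let \(A\subset V\) be finite. Apply Theorem~\ref{thm:thin} with \(\Lambda=\Lambda_R(V)\), \(\Delta_1=A\) and \(\Delta_2=\Lambda\setminus V\). Then \(\bnd\Lambda\subset\Delta_2\), so \(Y\subset K\) and~\eqref{eq:thin} holds at some large \(n\) independent of \(V\).

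For the last point, enlarge \(R\) if needed. For real \(z\), the change in pressure is the limit along cubes of
\[
|\Lambda|^{-1}\log\nu\Big(\exp\sum_{x\in\Lambda}\sum_jz_j\psi_x^j\Big).
\]
By Theorem~\ref{thm:analytic}, these functions are analytic and bounded by \(1\) on a fixed polydisc. Vitali's theorem concludes.
\end{proof}

For \(d=2\), take a square, add one exterior site \(y\) to it, and let \(\Delta_2=\{y\}\). Theorem~\ref{thm:thin} then gives back the strong mixing theorem of~\cite{MOS}. The same argument applies to every planar volume whose boundary satisfies~\eqref{eq:thin}.

\subsection*{Hard core models}

Let \(\nu\) be the Gibbs measure of a weakly mixing hard core model, with activity \(\lambda\) and exclusion range at most \(R/2\). A boundary condition only removes sites from the volume, so consider the empty one. Order the set \(H\) of sites outside \(\Lambda\) that conflict with a site of \(\Lambda\). Call \(y\in H\) \emph{free} if it conflicts with no occupied site lying outside \(H\) or earlier in \(H\). Tilt \(\nu\) by a factor \((1+\lambda)^{-1}\) for each free site. Summing over the spins of \(H\), from last to first, gives \(1\), and this decouples \(\Lambda\) from the exterior. So the finite volume measure is a modification of \(\nu\), and Theorems~\ref{thm:general} and~\ref{thm:thin} apply to it.

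\subsection*{The Ising model}

The nearest-neighbour ferromagnetic Ising model satisfies (FKG), and it satisfies (Mar1)--(Mar3) with \(\Ma_x\) the sure event. It is exponentially weakly mixing whenever \(h\ne0\) or \(\beta<\beta_c\); see~\cite{Ott19} and the references there. So~\eqref{eq:main} holds on this whole region, in every dimension, for all volumes and boundary conditions.

\appendix

\section{Percolation estimates}\label{app:perco}

In this appendix \(b=2\). The clusters are those of Definition~\ref{def:clusters} for \(\omega_0=\zeta\cup D\). Here \(D\) is finite and deterministic, and \(\zeta\) is a Bernoulli percolation on a finite set, independent of the reaches. Let \(\Exit(y,s)\) be the event that \(y\) belongs to a cluster, of any level, that is not contained in \(\Lambda_s(y)\). Two facts follow from the definition.
\begin{itemize}[leftmargin=3em]
\item[(F1)] A cluster of \(\omega_0\) that avoids a set \(F\) is also a cluster of \(\omega_0\setminus F\), of the same level. This follows by induction on the level, using monotonicity.
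\item[(F2)] Whether \(y\in\omega_{n+1}\) is determined by \(\omega_n\) and the reaches within distance \(2^n2^{2^n}\) of \(y\). Indeed, it suffices to explore the cluster of \(y\) until it is exhausted or has more than \(2^{2^n}\) points.
\end{itemize}

\subsection{A Peierls argument}

Let \(L\ge1\) be a power of \(2\). Tile \(\Z^d\) by \emph{boxes} \(Q\) of side \(L\), identify the set of boxes with \(\Z^d\), and put \(W_Q=\max_{i\in Q}\rho_i/L\).

\begin{lemma}\label{lem:animal}
There is a constant \(c_d\) such that the following holds. Suppose \(y\) lies in a cluster \(\calC\not\subset\Lambda_s(y)\). Then there is a connected set \(\calA\) of boxes, containing the box of \(y\), with
\[
s/L\le|\calA|\le1+c_d\sum_{Q\in\calA:\ Q\cap\calC\cap\Lambda_s(y)\ne\varnothing}(1+W_Q).
\]
\end{lemma}
\begin{proof}
Regard the points of \(\omega_0\) as kept clusters of level \(-1\). A cluster of level \(n\) is a union of kept clusters of level \(n-1\), called its children. They can be connected by \emph{links}, that is, pairs of points, of length at most \(2^n\).

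Let \(F=\Lambda_s(y)^c\), and take the lowest cluster that contains \(y\) and meets \(F\). Choose a chain of distinct linked children that starts from the one containing \(y\) and stops at the first one meeting \(F\). Select all children of the chain but the last, and charge to each its outgoing link. If the last link ends in \(F\), stop. Otherwise repeat from its endpoint, inside the last child. The level decreases each time, so the procedure ends. Next, inside each selected cluster and recursively, connect the children by a spanning tree of links, and charge these links to distinct children.

Let \(P\) be the union of the selected clusters. Then \(y\in P\subset\calC\setminus F\), and the links connect \(P\) together with one point \(f\in F\). Each kept cluster of level \(j\) in \(P\) is charged at most one link, of length at most \(2^{j+1}\).

Let \(\calA\) consist of the boxes meeting \(P\cup\{f\}\), together with enough boxes along the links to make it connected. Clearly \(|\calA|\ge s/L\). A link charged to level \(j\) needs no additional box if \(2^j<L\), and at most \(2^{j+1}/L\) otherwise. When \(2^j\ge L\), distinct clusters of level \(j\) never meet the same box. A kept one meets at least \(2^{2^j}/L^d\) boxes, or meets a box with \(LW_Q>2^j\). So the number of additional boxes is at most
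\[
\sum_{Q\cap P\ne\varnothing}\ \sum_{j:\,2^j\ge L}\frac{2^{j+1}}{L}\Big(L^d2^{-2^j}+\mathbf 1_{LW_Q>2^j}\Big)\le\sum_{Q\cap P\ne\varnothing}\Big(\sum_{j\ge0}2^{jd+1}2^{-2^j}+4W_Q\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:peierls}
There are \(p_1\in(0,20^{-d})\) and \(C_1\), depending only on \(d\), such that the following holds for \(p\le p_1\). Suppose each box \(Q\) is declared \emph{bad} on an event of probability at most \(p_1\), determined by \(\zeta\) and the reaches in \(\Lambda_{2L}(Q)\). Then the probability that a given box lies in a connected set \(\calA\) with
\[
t\le|\calA|\le1+c_d\sum_{Q\in\calA\text{ bad}}(1+W_Q)
\]
is at most \(C_1e^{-2dt}\).
\end{lemma}
\begin{proof}
At most \(e^{an}\) connected sets of size \(n\) contain a given box, for some \(a=a(d)\). Put \(\beta=a+2d+2\) and \(V_Q=c_d(1+W_Q)\mathbf 1_{Q\text{ bad}}\). For integers \(j\ge1\),
\[
P(W_Q>j)\le L^dp^{jL}\le(2^dp)^j.
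\]
By the Cauchy--Schwarz inequality, \(Ee^{5^d\beta V_Q}\le2\) if \(p_1\) is small, uniformly in \(L\). The boxes split into \(5^d\) classes, within each of which the \(V_Q\) are independent. For a fixed \(\calA\) of size \(n\), H\"older's inequality gives
\[
P\Big(\sum_{Q\in\calA}V_Q\ge n-1\Big)\le2^ne^{-\beta(n-1)}.
\]
Sum over \(\calA\) and over \(n\ge t\).
\end{proof}

From now on \(p\le p_1\). Suppose that all parameters of \(\zeta\) are at most \(p\). The two lemmas with \(L=1\), the bad boxes being the points of \(\zeta\), give
\begin{equation}\label{eq:exit}
P(\Exit(y,s))\le C_1e^{-2ds}\qquad\text{whenever }\dist(y,D)>s.
\end{equation}

\subsection{Erasure of an isolated set}

\begin{lemma}\label{lem:erase}
Let \(D=D_1\cup D_2\) with \(\dist(D_1,D_2)\ge t\). Suppose that \(P(\Exit(y,s))\le Ce^{-cs}\) whenever \(\dist(y,D)\ge2s>0\). Then, outside an event of probability at most \(C'|D_1|e^{-c't}\), every cluster meeting \(D_1\) is contained in \(\Lambda_{t/3}(D_1)\) and has a level \(j\) with \(2^j\le t/3\). The constants \(C',c'>0\) depend only on \(C,c,d\).
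\end{lemma}
\begin{proof}
One may assume that \(t\) is large and that \(|D_1|t^d\le2^{t/6}\), as the bound is trivial otherwise. Exclude the following two events.
\begin{itemize}
\item Some \(y\) with \(t/3<\dist(y,D_1)\le2t/3\) lies in a cluster meeting \(D_1\). For such a \(y\), \(\dist(y,D)\ge t/3\) and \(\Exit(y,t/6)\) occurs.
\item Some reach in \(\Lambda_{t/3}(D_1)\) exceeds \(t/6\).
\end{itemize}
Their total probability is at most \(|D_1|(2t)^d(Ce^{-ct/6}+p^{\lfloor t/6\rfloor})\).

A cluster of level \(j\) with \(2^j\le t/3\) cannot jump over the region in the first item. So, if it meets \(D_1\), it lies in \(\Lambda_{t/3}(D_1)\). For the largest such \(j\), one has \(2^j>t/6\). The cluster then has at most \(|D_1|t^d<2^{2^j}\) points and no reach above \(2^j\), so it is not kept. Hence no cluster of higher level meets \(D_1\).
\end{proof}

\subsection{Thin inhomogeneities}

\begin{lemma}\label{lem:thinperco}
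For every \(q<1\) there are \(\kappa_1>0\) and \(L_0\) such that the following holds. Let \(L\ge L_0\) be a power of \(2\), and let \(\bar K\subset\Z^d\) satisfy
\[
\max_y|\bar K\cap\Lambda_{2L}(y)|\le\kappa_1\frac{L\log L}{\log\log L}.
\]
Suppose that the parameters of \(\zeta\) are at most \(q\) on \(\bar K\) and at most \(p\) elsewhere. Then \(P(\Exit(y,s))\le Ce^{-s/L}\) whenever \(\dist(y,D)\ge2s\), with \(C=C(d)\).
\end{lemma}
\begin{proof}
Let \(r=2^N\) be such that \(2^r\le L<4^r\), and let \(J=2^j\) be the least power of \(2\) with \(J\ge4d\). All asymptotic statements refer to \(r\to\infty\). For a box \(Q\), write
\[
Q^+=\Lambda_L(Q),\qquad\Sigma(a,a']=\{y:\ a<\dist(y,Q)\le a'\}.
\]
Let \(\zeta_N\) be the set obtained at level \(N\) from \(\zeta\) alone. Call \(Q\) \emph{good} if no reach in \(Q^+\) exceeds \(r\), and some shell \(\Sigma(a,a+Jr]\subset Q^+\) with \(a\ge0\) avoids \(\zeta_N\). Otherwise call it bad. By (F2) and \(r2^{r/2}\le L\), this depends only on the variables in \(\Lambda_{2L}(Q)\).

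\medskip\noindent\textbf{Good boxes confine clusters.}
Suppose that \(Q\) is good and that \(D\cap\Lambda_{2L}(Q)=\varnothing\). By (F2), \(\omega_N\) and \(\zeta_N\) agree on \(Q^+\). Consider a cluster meeting \(Q\).

If its level is between \(N\) and \(N+j\), it is a \(Jr\)-connected subset of \(\omega_N\). It cannot cross the empty shell, so it lies in \(Q^+\). At level \(N+j\) it has at most \((3L)^d\le2^{Jr}\) points and no reach above \(r\), so it is not kept. Higher levels therefore do not occur.

If its level is below \(N\) and it leaves \(Q^+\), it has at least \(L/r>2^{r/2}\) points. It is then contained in a cluster of level \(N\) that leaves \(Q^+\), which was just excluded. So every cluster meeting \(Q\) lies in \(Q^+\).

\medskip\noindent\textbf{Finding two closed walls.}
Let \(C',c'\) be the constants that Lemma~\ref{lem:erase} associates with~\eqref{eq:exit}. Put
\[
t=\lceil(4/c')\log r\rceil,\qquad T=(J+2)r,\qquad\Theta=3\kappa_1r/\log r.
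\]
Then \(|\bar K\cap Q^+|\le\Theta L\). For an integer \(0\le a\le L-T-2t\), call \(\Sigma(a+t,a+t+T]\) the \emph{core} at \(a\), and call the rest of \(\Sigma(a,a+T+2t]\) its \emph{walls}. There are at least \(3L/4\) values of \(a\).

Each point lies in the walls for at most \(2t\) values of \(a\), and in the core for at most \(T\) values. So for at least \(L/4\) values, the walls contain at most \(8t\Theta\) points of \(\bar K\) and the core contains at most \(4T\Theta\le r^3\). Among these values, at least \(L/(4T+8t)\) give pairwise disjoint shells.

For each of them, the walls avoid \(\zeta\cap\bar K\) with probability at least \((1-q)^{8t\Theta}\). This is at least \(2^{-r/2}\) if \(\kappa_1\) is small. These events are independent and \(L\ge2^r\), so one of them occurs with probability \(1-o(1)\).

\medskip\noindent\textbf{Emptying the core.}
Condition on \(\zeta\cap\bar K\), and fix a value of \(a\) as above. Let \(D_1\) be the part of \(\zeta\cap\bar K\) in the core, and let \(D_2\) be the rest of it. Then \(\dist(D_1,D_2)\ge t\), and the remaining randomness has parameters at most \(p\). Apply~\eqref{eq:exit} and Lemma~\ref{lem:erase} to the clusters of \(\zeta\). Outside an event of probability \(C'r^3e^{-c't}=o(1)\), no cluster of level \(N-1\) meets \(D_1\). By (F1), one then has \(\zeta_N\subset(\zeta\setminus D_1)_N\).

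Let \(y\) lie in the middle shell \(\Sigma(a+t+r,a+t+r+Jr]\), so that \(\dist(y,D_2)>r\). If \(y\in(\zeta\setminus D_1)_N\), its cluster of level \(N-1\) for \(\zeta\setminus D_1\) is kept. As \((2r+1)^d\le2^{r/2}\), this cluster either leaves \(\Lambda_r(y)\) or contains a reach above \(r/2\) inside \(\Lambda_r(y)\). By~\eqref{eq:exit}, the probability that this happens for some \(y\) is at most
\[
(3\cdot4^r)^d\big(C_1e^{-2dr}+(2r+1)^dp^{r/2}\big)=o(1).
\]
Finally, a reach in \(Q^+\) exceeds \(r\) with probability at most \((3\cdot4^r)^dp^r=o(1)\). So \(P(Q\text{ bad})\le p_1\) if \(L_0\) is large.

\medskip\noindent\textbf{Conclusion.}
One may assume \(s>3L\). Let \(\calC\) be a cluster realising \(\Exit(y,s)\). Its diameter exceeds \(3L\), so it lies in no \(Q^+\). Every box meeting \(\calC\cap\Lambda_s(y)\) is at distance more than \(2L\) from \(D\), and is therefore bad. Lemmas~\ref{lem:animal} and~\ref{lem:peierls} give the result.
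\end{proof}

\section{From weak mixing to ratio mixing}

For Markov fields, weak mixing implies ratio weak mixing by a theorem of Alexander~\cite{Ale98}. Here is a short proof of the form needed above.

\begin{lemma}\label{lem:ratio}
Assume (Ref1), (Ref2). Let \(A\) be finite, let \(s\ge4R\) be an integer, and put \(V=\Lambda_s(A)\). Suppose that \(\tau=C_*|V|e^{-c_*s/4}<1\). Then, for all configurations \(a\) on \(A\) and \(\eta\) on \(\Lambda_R(V)\setminus V\) of positive probability,
\[
(1-\tau)^2\le\frac{\nu(a\given\eta)}{\nu(a)}\le(1-\tau)^{-2}.
\]
\end{lemma}
\begin{proof}
Let \(W=\Lambda_{\lfloor s/2\rfloor}(A)\setminus\Lambda_{\lfloor s/2\rfloor-R}(A)\), and let \(v\) range over the configurations on \(W\) of positive probability. Denote the ratio by \(k\). By (Ref1), \(a\) and \(\eta\) are independent given \(v\). So
\[
k=\sum_v\frac{\nu(v\given a)\,\nu(v\given\eta)}{\nu(v)}.
\]
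The set \(W\) is at distance at least \(s/4\) from the complement of \(V\setminus A\). By (Ref2), any two laws of \(\sigma_W\) obtained by conditioning outside \(V\setminus A\) are within total variation distance \(\tau\). For two such laws \(P,P'\), the quantity \(\mathsf B(P,P')=\sum_v\sqrt{P(v)P'(v)}\) therefore lies in \([1-\tau,1]\).

The Cauchy--Schwarz inequality gives
\[
k\ge\mathsf B\big(\nu(\cdot\given a),\nu(\cdot\given\eta)\big)^2\ge(1-\tau)^2.
\]
In particular \((a,\eta)\) has positive probability, and \(k\,\nu(v\given a,\eta)\,\nu(v)=\nu(v\given a)\,\nu(v\given\eta)\). Taking square roots and summing over \(v\) gives \(\sqrt k\,(1-\tau)\le1\).
\end{proof}

\end{document}
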